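\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\cyc}{\psi_{\mathrm{cyc}}}
\newcommand{\GS}{\psi_{GS}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

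\begin{document}

\title{Integral cyclic Adams operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a separated Noetherian scheme and $Z\subseteq X$ a closed subset. For a prime $p$, Brown, Miller, Thompson and Walker obtain an Adams operation on $K_0^Z(X)$ from the cyclic action on the $p$-th tensor power of a complex, provided that $X$ is affine over $\Z[\frac1p,e^{2\pi i/p}]$. We remove these hypotheses. For every $k\geq1$ we construct a corrected $k$-th tensor power, whose integral eigenspaces define an operation satisfying the four Gillet--Soul\'e axioms on all such schemes. It always equals the operation of Gillet and Soul\'e, which confirms two conjectures of the four authors. We also show that the axioms characterize it on affine schemes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In their proof of Serre's Vanishing Conjecture, Gillet and Soul\'e \cite{GS} introduced Adams operations on Grothendieck groups with supports. Let $X$ be a separated Noetherian scheme and $Z$ a closed subset, and let $K_0^Z(X)$ be the Grothendieck group of bounded complexes of vector bundles on $X$ that are acyclic outside $Z$. Their argument needs a family of maps $\psi\colon K_0^Z(X)\to K_0^Z(X)$ with the following properties, for a fixed integer $k$ called the \emph{degree}:
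\begin{enumerate}
\item[(A1)] each map $\psi$ is additive;
\item[(A2)] $\psi(\alpha\cup\beta)=\psi(\alpha)\cup\psi(\beta)$ in $K_0^{Z\cap W}(X)$, for $\alpha\in K_0^Z(X)$ and $\beta\in K_0^W(X)$;
\item[(A3)] $\psi$ commutes with $f^*\colon K_0^Z(X)\to K_0^W(X')$ whenever $f\colon X'\to X$ satisfies $f^{-1}(Z)\subseteq W$;
\item[(A4)] $\psi([\Kos(a)])=k[\Kos(a)]$ in $K_0^{V(a)}(\Spec Q)$, where $\Kos(a)$ is the Koszul complex on a non-zero-divisor $a\in Q$.
\end{enumerate}
They obtain such a family $\GS^k$ by applying the $k$-th Newton polynomial to the Dold--Puppe derived exterior powers.

A formula of Atiyah \cite{Atiyah} suggests a more direct route. Put $A_k=\Z[\frac1k,e^{2\pi i/k}]$, let $p$ be a prime, and let $\zeta$ be a primitive $p$-th root of unity. The main theorem of Brown, Miller, Thompson and Walker \cite[Theorem 3.7]{BMTW} says that
\begin{equation}\label{eq:bmtw}
[F]\longmapsto [T^p(F)^{(1)}]-[T^p(F)^{(\zeta)}]
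\end{equation}
satisfies (A1)--(A4) on affine schemes over $A_p$. Here $T^p(F)$ is the tensor power and the superscripts denote eigenspaces of a $p$-cycle. Haution \cite{Haution} had earlier proved (A1)--(A3) for schemes over a field of characteristic other than $p$. The construction was later carried over to matrix factorizations, again over $A_p$ \cite{BMTW2}. The operation \eqref{eq:bmtw} is shown to equal $\GS^p$ when $p!$ is invertible \cite[Corollary 6.14]{BMTW}. The authors conjecture that this restriction is unnecessary, and that Atiyah's formula holds for composite $k$ as well \cite[Introduction and Remark 4.3]{BMTW}.

If $p$ is not invertible, \eqref{eq:bmtw} makes no sense, because the eigenspaces need not be supported on $Z$. In fact no function of the equivariant $K$-class of $T^p(F)$ can then give the Adams operation (Proposition \ref{prop:necessary}). We repair the formula by enlarging the tensor power. For a complex $Y$ in nonnegative degrees with an action of a cyclic group of order $p$, let $J$ be the standard right resolution of $\Z$ by free modules over that group, and set
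\[
D_p(Y)_m=\{x\in (Y_{\leq pm}\otimes J)_m : \partial x\in Y_{\leq p(m-1)}\otimes J\}.
\]
The \emph{corrected tensor power} is $\tT^p(F)=D_p(T^p(F))$. For general $k$ one performs one such truncation for each prime power dividing $k$. We also replace the eigenspace for a primitive $d$-th root of unity by a form $(-)^{[d]}$ of it that is defined over $\Z$. Writing $\mu$ for the M\"obius function, we prove:

\begin{introthm}\label{thm:A}
\textup{(See Theorem \ref{thm:main} and Corollary \ref{cor:invertible}.)}
For every $k\geq1$ and every separated Noetherian scheme $X$, the formula
\[
\cyc^k([F])=\sum_{d\mid k}\mu(d)\,[\tT^k(F)^{[d]}],
\]
for $F$ in nonnegative degrees, defines an operation on $K_0^Z(X)$. It satisfies \textup{(A1)--(A4)} and equals $\GS^k$. If $k$ is invertible on $X$, one may replace $\tT^k$ by $T^k$. Over $A_k$, the complexes $T^k(F)^{[d]}$ are the usual eigenspaces.
\end{introthm}

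So the operation \eqref{eq:bmtw} extends to all degrees and all characteristics, mixed characteristic included, and both conjectures hold. The definition of $\cyc^k$ involves no derived exterior powers. Our proof of the axioms, unlike that of \cite{BMTW}, goes through the comparison with $\GS^k$, so we do not claim an independent proof of Serre's conjecture.

Our second result is a converse. It applies, for instance, to $A=\Z$ and to $A=A_k$.

\begin{introthm}\label{thm:B}
Let $A$ be a field or a Dedekind domain with finite class group, and let $k\geq1$. Then $\cyc^k$ is the only operation of degree $k$ satisfying \textup{(A1)--(A4)} on Noetherian affine schemes over $A$.
\end{introthm}

Several ingredients are borrowed. The truncation in $D_p$ is Deligne's d\'ecalage. Kaledin \cite{Kaledin1,Kaledin2} applies it, with the same rescaled filtration, to the Tate complex of a $p$-th tensor power in characteristic $p$, where it recovers the Frobenius twist. VandeBogert \cite{VandeBogert} uses a related Tate construction in characteristic $2$. We truncate a one-sided integral resolution instead, and iterate. Our proof of homotopy invariance rests on the acyclic carrier argument that underlies Steenrod operations. Galois descent of eigenspaces appears, for projective modules and with $k$ inverted, in the cyclic power operations of K\"ock \cite{Kock} and Pappas \cite{Pappas}. The comparison uses the Grothendieck ring of integral polynomial functors, computed by Harris, K\"ock and Taelman \cite{HKT} following Serre. Uniqueness theorems for operations on higher $K$-theory are due to Riou \cite{Riou}, Feliu \cite{Feliu} and Zanchetta \cite{Zanchetta}. Theorem \ref{thm:B} shares their use of Grassmannians, but assumes only a family of maps on the groups $K_0^Z$.

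\section{Corrected tensor powers}\label{sec:power}

All schemes are separated and Noetherian, and all base rings are commutative and Noetherian. Differentials lower degree and are written $\partial$. We write $Z_m(Y)$ for the cycles of degree $m$ in a complex $Y$, and $Y_{\leq n}$ for the subcomplex of terms of degree at most $n$. Let $\cP_+(X)$ be the category of bounded complexes of vector bundles on $X$ that vanish in negative degrees.

Fix $k\geq1$. We index the factors of $T^k(F)=F^{\otimes k}$ by $\Z/k$ and let $\Sigma_k$ act with the Koszul signs. Let $G\subseteq\Sigma_k$ be the group of permutations $i\mapsto ui+c$, let $\sigma$ be $i\mapsto i+1$, and put $C=\langle\sigma\rangle$.

Suppose $r>1$ divides $k$ and is a power of a prime $p$. Let $J_r^j$ be the group of functions $(\Z/r)^{j+1}\to\Z$, placed in degree $-j$. The \v Cech differential and the cup product make $J_r$ a dg algebra. The group $G$ acts on it through its action on $\Z/r$. The unit $\Z\to J_r$ is a homotopy equivalence of complexes of abelian groups. The subgroup $H_r=\langle\sigma^r\rangle$ acts trivially, and each $J_r^j$ is a finite free $\Z[C/H_r]$-module.

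\begin{defn}
For a bounded complex $Y$ of $\cO_X[G]$-modules in nonnegative degrees, let $D_r(Y)$ be the subcomplex of $Y\otimes_\Z J_r$, with the diagonal action, given by
\[
D_r(Y)_m=\{x\in (Y_{\leq pm}\otimes J_r)_m : \partial x\in Y_{\leq p(m-1)}\otimes J_r\}.
\]
List the prime powers $r_1,\dots,r_s>1$ dividing $k$, taking the primes in increasing order and the powers of each prime in decreasing order. For $F\in\cP_+(X)$, put
\[
\tT^k(F)=D_{r_s}\cdots D_{r_1}T^k(F).
\]
\end{defn}

For example, $\tT^{12}=D_3D_2D_4T^{12}$. The complex $D_r(Y)$ is again bounded and in nonnegative degrees. It contains $Y=Y\otimes1$, with equality when $Y$ is concentrated in degree $0$. The functor $D_r$ is additive, commutes with passage to stalks, and makes equal sense for complexes with only an action of $C$.

Call a $Q[C]$-module \emph{admissible} if it is a direct summand of $Q[S]$ for a finite $C$-set $S$. Such modules are closed under $\otimes_Q$. A coherent sheaf with an action of $G$ is admissible if its stalks are admissible for $C$.

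\begin{thm}\label{thm:power}
Let $F\in\cP_+(X)$.
\begin{enumerate}
\item The terms of $\tT^k(F)$ are admissible, and $\tT^k$ commutes with pullback along any morphism of schemes.
\item A quasi-isomorphism $F\to F'$ induces a $C$-equivariant homotopy equivalence on each stalk of $\tT^k$.
\item The inclusion $T^k(F)\to\tT^k(F)$ is a $C$-equivariant homotopy equivalence on the stalk at each point where $k$ is invertible.
\end{enumerate}
\end{thm}

We prepare the proof with four lemmas. Until the end of the section $Q$ is a local ring. The letter $Y$ denotes a bounded complex of finitely generated $Q[C]$-modules in nonnegative degrees, and splittings and homotopies are $C$-equivariant. We say that $D_r(Y)$ \emph{commutes with base change} if $D_r(Y)\otimes_QQ'\to D_r(Y\otimes_QQ')$ is an isomorphism for every $Q\to Q'$.

Write $J=J_r$ and $Y\langle m\rangle=Y_{\leq pm}/Y_{\leq p(m-1)}$. Separating the components of an element according to their degree in $Y$ gives
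\begin{equation}\label{eq:terms}
D_r(Y)_m=(Y_{\leq p(m-1)}\otimes J)_m\ \oplus\ Z_m(Y\langle m\rangle\otimes J).
\end{equation}
Put $\Omega^j=\ker(J^j\to J^{j+1})$. Let $L\subseteq C$ be a subgroup with image $\bar L$ in $C/H_r$. Apply Schanuel's lemma to the $\Z$-dual of $J$ and the periodic resolution of $\Z$ over $\bar L$. It shows that, after adding finite free $\Z[\bar L]$-modules to both sides,
\begin{equation}\label{eq:schanuel}
\Omega^j\cong\Z\ \text{ if $j$ is even},\qquad
\Omega^j\cong\Z_{\mathrm{sign}}\ \text{ if $j$ is odd and $|\bar L|=2$}.
\end{equation}

Say that a $Q[C]$-module $M$ is \emph{$r$-split} if $0\to M\to M\otimes J^0\to M\otimes J^1\to\cdots$ is contractible. By the projection formula, this holds for summands of modules induced from $H_r$. By averaging over $C/H_r$, it holds for all $M$ when $p\in Q^\times$.

\begin{lem}\label{lem:split}
Suppose $Y_n$ is $r$-split whenever $p\nmid n$. Then $D_r(Y)$ commutes with base change, and
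\[
D_r(Y)_m\cong (Y_{pm}\otimes\Omega^{(p-1)m})\oplus R_m,
\]
where $R_m$ is a summand of a finite direct sum of modules $Y_n\otimes J^j$.
\end{lem}

\begin{proof}
Only the second summand of \eqref{eq:terms} needs attention. Let $Y'\subseteq Y\langle m\rangle$ be the subcomplex of terms of degree less than $pm$. These terms are $r$-split and lie in degrees at least $m$. The map $Y'\to Y'\otimes J$ is termwise split. Its cokernel is contractible, since it has a finite termwise split filtration with contractible quotients. Thus $Y'\otimes J=Y'\oplus E$ with $E$ contractible.

A contractible, termwise split subcomplex is a direct summand. Hence $Y\langle m\rangle\otimes J\cong E\oplus M$, where $M$ lies in a termwise split exact sequence
\[
0\to Y'\to M\to Y_{pm}\otimes J\to0 .
\]
Since $Y'_{m-1}=0$, we get $Z_m(M)\cong Y'_m\oplus(Y_{pm}\otimes\Omega^{(p-1)m})$. Now $Y'_m$ is a summand of $Y_m\otimes J^0$, and $Z_m(E)$ is a summand of $E_m$. This gives the formula. Both modules of cycles commute with base change, because $E$ is contractible and $J$ is split over $\Z$.
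\end{proof}

\begin{lem}\label{lem:harmless}
Suppose the terms of $Y$ are admissible, and that either
\begin{enumerate}
\item $p\in Q^\times$, or
\item $p$ is odd and $Y$ is contractible.
\end{enumerate}
Then $D_r(Y)$ has admissible terms and commutes with base change. In case \textup{(1)} it is the direct sum of $Y$ and a contractible complex. In case \textup{(2)} it is contractible.
\end{lem}

\begin{proof}
(1) Write $Q\otimes J=Q\oplus J'$ with $J'$ contractible. Then $Q\otimes\Omega^j$ is a summand of $Q\otimes J^j$, so the first two claims follow from Lemma \ref{lem:split}. We have $D_r(Y)=Y\oplus E$, where $E=D_r(Y)\cap(Y\otimes_QJ')$. A contraction of $J'$ induces a contraction $h$ of $Y\otimes_QJ'$ that preserves each $Y_{\leq n}\otimes_QJ'$. If $x\in E_m$, then both $hx$ and $\partial hx=x-h\partial x$ lie in $Y_{\leq pm}\otimes_QJ'$. Thus $hx\in E_{m+1}$, and $h$ contracts $E$.

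(2) A contraction of $Y$ induces one of $Y\otimes J$ that carries $Y_{\leq n}\otimes J$ into $Y_{\leq n+1}\otimes J$. The same calculation shows that it restricts to $D_r(Y)$. For the other claims, additivity reduces us to $Y=(P\xrightarrow{=}P)$ in degrees $n+1$ and $n$, with $P$ admissible. If $p\nmid n$, every $Y\langle m\rangle\otimes J$ is contractible, and we conclude by \eqref{eq:terms}. If $n=pm$, the second summand of \eqref{eq:terms} is $P\otimes\Omega^{(p-1)m}$ in degrees $m$ and $m+1$, and is zero otherwise. It commutes with base change, and it is admissible by \eqref{eq:schanuel} because $p-1$ is even.
\end{proof}

For the next two lemmas, assume that the residue characteristic of $Q$ is a prime $p$ dividing $k$. Write $k=p^ek'$ with $p\nmid k'$, and put
\[
U(F)=D_pD_{p^2}\cdots D_{p^e}T^k(F).
\]

\begin{lem}\label{lem:level}
The complex $U(F)$ has admissible terms and commutes with base change.
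\end{lem}

\begin{proof}
Let $v_p$ be the $p$-adic valuation. For a subgroup $L\subseteq C$ of order divisible by $p$, let $\epsilon_L$ be the trivial character if $p$ is odd, and the character of order two if $p=2$. For $0\leq a\leq e$, say that $Y$ has \emph{level $a$} if each $Y_n$ is a summand of a finite direct sum of modules of the following types:
\begin{enumerate}
\item[(i)] $Q[C/L]$, where $v_p(|L|)\leq a$;
\item[(ii)] $\Ind_L^C(\epsilon_L^{\,n/p^{b-a}})$, where $b=v_p(|L|)>a$ and $p^{b-a}$ divides $n$.
\end{enumerate}
Here characters are regarded as free $Q$-modules of rank one. A complex of level $e$ has admissible terms.

First, $T^k(F)$ has level $0$. Choose a homogeneous basis of $F$, so that $C$ permutes the words in this basis up to sign. A word whose stabilizer $L$ has order $c$ is of the form $w^{\otimes c}$. It has degree $n=c|w|$, and a generator of $L$ acts on it by $(-1)^{(c-1)|w|}$. For $p=2$, this gives a module of type (i) or (ii). For odd $p$, the sign character of $L$ is a summand of $Q[L/L']$ with $[L:L']=2$, so the claim holds again.

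Now let $Y$ have level $a<e$, and put $r=p^{e-a}$. We show that $D_r(Y)$ has level $a+1$ and commutes with base change. Note that $L\subseteq H_r$ if and only if $v_p(|L|)\leq a$. For $p\nmid n$ only type (i) occurs in $Y_n$, so Lemma \ref{lem:split} applies.

The module $Y_n\otimes J^j$ is a sum of copies of the module induced from the restriction of $Y_n$ to $H_r$. In type (ii), the character $\epsilon_L$ is trivial on $L\cap H_r$, since this subgroup has index divisible by $p$ in the cyclic group $L$. So $R_m$ involves only type (i).

It remains to tensor a module of type (i) or (ii), in degree $n=pm$, with $\Omega^j$ for $j=(p-1)m$. In type (i), $L$ acts trivially on $\Omega^j$, and we get a sum of copies of $Q[C/L]$. In type (ii) we use \eqref{eq:schanuel}. The free $\Z[\bar L]$-modules there contribute copies of $Q[C/(L\cap H_r)]$, which have type (i). Apart from these, there are three cases.
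\begin{itemize}
\item If $b>a+1$, then $p\mid m$ and $j$ is even. We get $\Ind_L^C(\epsilon_L^{\,m/p^{b-a-1}})$, which has type (ii) for degree $m$ and level $a+1$.
\item If $b=a+1$ and $j$ is even, then $p$ is odd or $m$ is even. So $\epsilon_L^m$ is trivial, and we get $Q[C/L]$.
\item If $b=a+1$ and $j$ is odd, then $p=2$, $m$ is odd and $|\bar L|=2$. The sign in \eqref{eq:schanuel} cancels $\epsilon_L^m$, and again we get $Q[C/L]$.
\end{itemize}
In the last two cases, $Q[C/L]$ has type (i) for level $a+1$. Induction on $a$ completes the proof.
\end{proof}

\begin{lem}\label{lem:homotopy}
The functor $U$ takes homotopic maps to $C$-equivariantly homotopic maps.
\end{lem}

\begin{proof}
Let $I$ be the cellular chain complex of $[0,1]$ over $Q$, with vertices $x_0,x_1$. We first construct a chain map
\[
s\colon I\to U(I),\qquad s(x_i)=x_i^{\otimes k},
\]
that is equivariant for the trivial action on $I$. For $n\mid k$, the complex $T^n(I)$ consists of the cellular chains on the cube $[0,1]^{\Z/n}$, on which $C$ acts through $\Z/n$. There is an equivariant chain map $I\to T^{k'}(I)$ with $x_i\mapsto x_i^{\otimes k'}$: send the edge to the average, over $\Z/k'$, of an edge path joining these two vertices.

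Next let $r=p^b$ with $1\leq b\leq e$, and put $n=k'r$. The complex $W=\Hom(J_r,Q)$ is a resolution of $Q$, with augmentation $\varepsilon$. Its terms are projective over $Q[\Z/n]$, since $k'$ is a unit. For a face $\tau$ of $[0,1]^{\Z/(n/p)}$, let $\tau^p$ be the face of $[0,1]^{\Z/n}$ whose $i$-th factor is the factor of $\tau$ indexed by the residue of $i$. The assignment $\tau\mapsto\tau^p$ is equivariant and preserves inclusions. We claim that there is an equivariant chain map
\[
g\colon T^{n/p}(I)\otimes_QW\to T^n(I)
\]
which takes $\tau\otimes W$ into the chains on $\tau^p$, and which is given on vertices by $\tau\otimes w\mapsto\varepsilon(w)\tau^p$.

We define $g$ on $\tau\otimes W_j$ by induction on $\dim\tau$ and then on $j$, using one face $\tau$ from each orbit. Let $L\subseteq\Z/n$ be its stabilizer. The map $g\partial$ is already defined on $\tau\otimes W_j$, and takes values in the reduced cycles of $\tau^p$. These are boundaries, and $\tau\otimes W_j$ is projective over $Q[L]$. So $g\partial$ lifts $L$-equivariantly through $\partial$ to the chains on $\tau^p$. Extending the lift over the orbit proves the claim.

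The adjoint of $g$ is a chain map $T^{n/p}(I)\to\Hom_Q(W,T^n(I))\cong T^n(I)\otimes J_r$. Since $\dim\tau^p=p\dim\tau$, it takes elements of degree $m$ into $T^n(I)_{\leq pm}\otimes J_r$. It therefore lands in $D_rT^n(I)$. We let $s$ be the resulting composite
\[
I\to T^{k'}(I)\to D_pT^{k'p}(I)\to D_pD_{p^2}T^{k'p^2}(I)\to\cdots\to U(I).
\]

By the Leibniz rule, the product of $J_r$ induces natural equivariant chain maps $D_r(Y)\otimes_QD_r(Y')\to D_r(Y\otimes_QY')$. These give a natural pairing $U(F)\otimes_QU(F')\to U(F\otimes_QF')$, which is the identity for $F'=Q$. If $h\colon F\otimes_QI\to F'$ is a homotopy between $h_0$ and $h_1$, then
\[
U(F)\otimes_QI\xrightarrow{1\otimes s}U(F)\otimes_QU(I)\to U(F\otimes_QI)\xrightarrow{U(h)}U(F')
\]
is an equivariant homotopy between $U(h_0)$ and $U(h_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
All assertions can be checked on stalks, so we work over a local ring $Q$. Suppose first that $k\in Q^\times$. The terms of $T^k(F)$ are then projective over $Q[C]$, hence admissible. Repeated use of Lemma \ref{lem:harmless}(1) gives (1) and (3). Part (2) follows, because a quasi-isomorphism between bounded complexes of projective $Q[C]$-modules is a homotopy equivalence.

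Now suppose that the residue characteristic $p$ divides $k$. If $p=2$, the steps belonging to $p$ come first and produce $U(F)$. If $p$ is odd, $T^k(F)$ has admissible terms, as seen in the proof of Lemma \ref{lem:level}. The steps belonging to smaller primes then produce $T^k(F)\oplus E$, with $E$ contractible and termwise admissible, by Lemma \ref{lem:harmless}(1). By Lemma \ref{lem:harmless}(2), the steps belonging to $p$ turn this into $U(F)\oplus E'$, with $E'$ of the same kind.

In either case, Lemma \ref{lem:level} now allows us to apply Lemma \ref{lem:harmless}(1) to the remaining steps. Every step commutes with base change, and the result has admissible terms. This proves (1). It also shows that the natural inclusion $U(F)\to\tT^k(F)$ is a homotopy equivalence. A quasi-isomorphism in $\cP_+(\Spec Q)$ is a homotopy equivalence, so (2) follows from Lemma \ref{lem:homotopy}.
\end{proof}

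\section{Integral cyclic Adams operations}\label{sec:cyclic}

We turn to the eigenspaces. Only squarefree divisors $d$ of $k$ are needed, since $\mu(d)=0$ otherwise. This matters because $\Z[\zeta_d]$, where $\zeta_d=e^{2\pi i/d}$, then contains an element of trace one, namely $\mu(d)\zeta_d$.

Write $(\Z/k)^\times$ as the product of the groups $(\Z/p^e)^\times$. Let $\Delta_d$ be the product, over the primes $p\mid d$, of the subgroups of order $p-1$ in these factors. Reduction identifies $\Delta_d$ with $(\Z/d)^\times$. We let $u\in\Delta_d$ act on $\Z[\zeta_d]$ by $\zeta_d\mapsto\zeta_d^u$, and we view it in $G$ as $i\mapsto ui$. Then $u\sigma u^{-1}=\sigma^u$.

\begin{defn}
For an $\cO_X[G]$-module $Y$, let $E_d(Y)$ be the image of the endomorphism
\[
\nu_d=\sum_{i\in\Z/d}\zeta_d^{-i}\otimes\sigma^i
\quad\text{of}\quad \Z[\zeta_d]\otimes_\Z\ker(\sigma^d-1\colon Y\to Y).
\]
This endomorphism commutes with the diagonal action of $\Delta_d$. We put
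\[
Y^{[d]}=E_d(Y)^{\Delta_d},
\]
and apply this functor termwise to complexes.
\end{defn}

\begin{lem}\label{lem:eigen}
\begin{enumerate}
\item If $Y$ is admissible, then $Y^{[d]}$ is a vector bundle whose formation commutes with pullback.
\item If a $G$-equivariant chain map is a $C$-equivariant homotopy equivalence on stalks, then $(-)^{[d]}$ takes it to a quasi-isomorphism.
\item If $X$ is a scheme over $A_k$, then $Y^{[d]}$ is naturally isomorphic to the eigenspace $Y^{(\zeta_d)}=\ker(\sigma-\zeta_d)$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $x\mapsto\sum_{u\in\Delta_d}u(\mu(d)\zeta_dx)$ is a natural $\cO_X$-linear projection of $E_d(Y)$ onto $Y^{[d]}$. So it suffices to prove (1) and (2) for $E_d$. This is an additive functor of the underlying $C$-module, which gives (2).

For (1), additivity reduces us to $Y=Q[C/L]$. Put $H=\langle\sigma^d\rangle$. The invariants $Y^H$ have a basis of orbit sums, and are isomorphic to $Q[C/LH]$. If $L\not\subseteq H$, then $\nu_d=0$, since the roots of unity in a nontrivial subgroup of $\langle\zeta_d\rangle$ sum to zero. If $L\subseteq H$, then $Y^H$ is the regular representation of $C/H$. The image of $\nu_d$ is then free of rank one over $\Z[\zeta_d]\otimes Q$, generated by the element $\nu_d$ itself. These descriptions are compatible with base change.

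In (3), the algebra $\Z[\zeta_d]\otimes\cO_X$ is a product of copies of $\cO_X$, permuted simply transitively by $\Delta_d$. Projecting to the factor given by the structure map identifies $Y^{[d]}$ with the image of $\sum_i\zeta_d^{-i}\sigma^i$ on $\ker(\sigma^d-1)$. This image is $Y^{(\zeta_d)}$.
\end{proof}

By Theorem \ref{thm:power} and Lemma \ref{lem:eigen}, the functor $F\mapsto\tT^k(F)^{[d]}$ takes $\cP_+(X)$ to itself, commutes with pullback, and preserves quasi-isomorphisms. As it takes $0$ to $0$, it preserves the property of being acyclic outside $Z$. Every element of $K_0^Z(X)$ is the class of such a complex in $\cP_+(X)$, because $[\Sigma F]=-[F]$.

\begin{thm}\label{thm:main}
For every $k\geq1$, every scheme $X$ and every closed subset $Z$, there is a unique function $\cyc^k\colon K_0^Z(X)\to K_0^Z(X)$ such that
\[
\cyc^k([F])=\sum_{d\mid k}\mu(d)\,[\tT^k(F)^{[d]}]
\]
for all $F\in\cP_+(X)$ acyclic outside $Z$. It equals $\GS^k$. In particular, it satisfies \textup{(A1)--(A4)}, and $\cyc^k\circ\cyc^l=\cyc^{kl}$.
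\end{thm}

The proof is given in \S\ref{sec:agree}. We first record what the theorem says about the uncorrected tensor power.

\begin{cor}\label{cor:invertible}
Let $F$ be a bounded complex of vector bundles on $X$, acyclic outside $Z$. If $k$ is invertible on $X$, then
\[
\GS^k([F])=\sum_{d\mid k}\mu(d)\,[T^k(F)^{[d]}].
\]
If $X$ is a scheme over $A_k$, then in $K_0^Z(X)\otimes\Z[\zeta_k]$ we have
\[
\GS^k([F])=\sum_{\zeta^k=1}\zeta\,[T^k(F)^{(\zeta)}].
\]
Hence the operations of \cite{BMTW} agree with those of \cite{GS} whenever they are defined, and the formula proposed in \cite[Remark 4.3]{BMTW} holds.
\end{cor}

\begin{proof}
An even shift of $F$ changes neither side, so we may assume $F\in\cP_+(X)$. The first formula follows from Theorem \ref{thm:main}, Theorem \ref{thm:power}(3) and Lemma \ref{lem:eigen}(2). The permutations $i\mapsto ui$ identify the eigenspaces of $\sigma$ for roots of unity of the same order, and the primitive $d$-th roots of unity sum to $\mu(d)$. So the second formula follows from the first and Lemma \ref{lem:eigen}(3). For prime $k$, its right side is \eqref{eq:bmtw}. For composite $k$, the operation of \cite{BMTW} is by definition a composite of operations of prime degree, so it too equals $\GS^k$.
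\end{proof}

\begin{ex}
Let $k=2$, $Q=\Z[a]$ and $F=\Kos(a)$. The invariants of $T^2(F)$ form the complex $Q\xrightarrow{2a}Q$, which is not acyclic outside $V(a)$. The corrected square has terms $Q$, $Q\oplus Q[C]$ and $Q[C]$ in degrees $0$, $1$ and $2$. In suitable bases,
\[
\tT^2(F)^{[1]}=\Big(Q\xrightarrow{\left(\begin{smallmatrix}a\\-2\end{smallmatrix}\right)}Q^2\xrightarrow{(2a\ \ a^2)}Q\Big),
\qquad \tT^2(F)^{[2]}=\Sigma\Kos(a).
\]
The first complex resolves $Q/(2a,a^2)$. Its class is $[\Kos(a)]+[\Kos(a,2)]=[\Kos(a)]$, so $\cyc^2([F])=2[F]$.
\end{ex}

In \cite{BMTW} the operation factors through the class of $T^k(F)$ in $K_0^Z(Q;\Sigma_k)$. This is the Grothendieck group of bounded complexes of finitely generated projective $Q$-modules that are acyclic outside $Z$ and carry an action of $\Sigma_k$. Such a factorization is impossible over any base on which $k$ is not invertible.

\begin{prop}\label{prop:necessary}
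Let $\kappa$ be a field whose characteristic divides $k$. Put $Q=\kappa[a]$, $Z=V(a)$ and $F=\Kos(a)$. Then $[T^k(F)]=0=[T^k(0)]$ in $K_0^Z(Q;\Sigma_k)$, whereas every operation satisfying \textup{(A1)} and \textup{(A4)} takes different values on $[F]$ and $0$.
\end{prop}

\begin{proof}
The complex $Y=T^k(F)$ is the exterior algebra on $e_1,\dots,e_k$ with $\partial e_i=a$. The element $v=\sum e_i$ is an invariant cycle. Multiplication by $v$ gives an equivariant exact sequence
\[
0\to\Sigma(Y/vY)\to Y\to Y/vY\to0 .
\]
Here $Y/vY$ is a Koszul complex on $k-1\geq1$ copies of $a$, so it is acyclic outside $Z$. Thus $[Y]=0$. On the other hand, $[F]$ generates $K_0^Z(\Spec Q)\cong\Z$, so $k[F]\neq0$.
\end{proof}

\section{Agreement with the operations of Gillet and Soul\'e}\label{sec:agree}

Let $K$ be the Dold--Kan functor from complexes to simplicial objects, and let $N$ be normalization. By \cite[\S4]{GS}, the groups $K_0^Z(X)$ carry operations $\lambda^i$, satisfying the identities of a special $\lambda$-ring, such that $\lambda^i([F])=[N\Lambda^iK(F)]$ for $F\in\cP_+(X)$. One sets $\GS^k=Q_k(\lambda^1,\dots,\lambda^k)$, where the Newton polynomial $Q_k$ expresses the $k$-th power sum in terms of the elementary symmetric functions. These operations satisfy (A1)--(A4) \cite[Proposition 4.12]{GS}. As in any special $\lambda$-ring, $\GS^k\circ\GS^l=\GS^{kl}$.

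The following criterion recognizes a Dold--Puppe derived functor.

\begin{prop}\label{prop:derived}
For each scheme $X$, let $\Phi$ be an endofunctor of $\cP_+(X)$. Assume that these functors commute with pullback up to natural isomorphism, preserve quasi-isomorphisms, and preserve the property of being concentrated in degree $0$. Then there are natural quasi-isomorphisms
\[
\Phi(F)\longrightarrow M\longleftarrow N\Phi(K(F)),
\]
where $M$ is a complex of vector bundles in nonnegative degrees.
\end{prop}

\begin{proof}
We use the standard simplicial resolution of $F$, namely the simplicial object of $\cP_+(X)$ given by
\[
S_n=\tau_{\geq0}\Hom(N\Z[\Delta^n],F).
\]
The degree $0$ term of $S_n$ is the sheaf of chain maps $N\Z[\Delta^n]\to F$, which is $K(F)_n$. Its term in degree $i>0$ is $\bigoplus_jN^j(\Delta^n)\otimes F_{i+j}$, where $N^j$ denotes normalized integral cochains. In particular, $S$ commutes with pullback. The simplicial group $n\mapsto N^j(\Delta^n)$ is obtained by applying $K$ to the complex $\Z\xrightarrow{=}\Z$ in degrees $j+1$ and $j$. So in each positive internal degree, $S$ is simplicially contractible.

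Put $M=\Tot N\Phi(S)$. The maps $F=S_0\to S_n$ are quasi-isomorphisms, and hence so is $\Phi(F)\to M$. The inclusion $K(F)\to S$ of the degree $0$ part gives the other map. Let $B$ be its cone. This is a bounded below complex of vector bundles, compatible with pullback. To prove that it is acyclic, we may therefore assume that $X$ is the spectrum of a field $\kappa$.

Let $S^t$ be $S\otimes\kappa[t]$ with its internal differential multiplied by $t$. Let $B^t$ be the cone of
\[
N\Phi(K(F)\otimes\kappa[t])\to\Tot N\Phi(S^t).
\]
At $t=0$ the internal differential vanishes, so $K(F)\to S^t/tS^t$ is a simplicial homotopy equivalence. Any functor applied termwise preserves simplicial homotopies. Hence $B^t/tB^t$ is acyclic, and $t$ acts bijectively on the homology modules of $B^t$. These are finitely generated over $\kappa[t]$, so they are torsion. Thus $B^t\otimes_{\kappa[t]}\kappa(t)$ is acyclic.

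Over $\kappa(t)$, multiplication by $t^{-i}$ in internal degree $i$ is an isomorphism from $S$ to $S^t$ that is the identity on $K(F)$. So $B\otimes_\kappa\kappa(t)$ is acyclic, and therefore so is $B$.
\end{proof}

Let $\Pol(\Z)$ be the exact category of strict polynomial functors of bounded degree on finite free $\Z$-modules. We use the following facts from \cite[\S8]{HKT}. Each $P\in\Pol(\Z)$ induces a functor on vector bundles over any scheme, compatibly with exact sequences and tensor products in $\Pol(\Z)$. Moreover,
\begin{equation}\label{eq:hkt}
\Z[s_1,s_2,\dots]\xrightarrow{\ \cong\ }K_0(\Pol(\Z)),\qquad s_i\mapsto[\Lambda^i].
\end{equation}
The trace of a matrix $g$ on $\Lambda^i(\C^n)$ is the $i$-th elementary symmetric function of its eigenvalues. So \eqref{eq:hkt} implies that a class in $K_0(\Pol(\Z))$ is determined by its characters on the groups $GL_n(\C)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
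For a vector bundle $V$, put $P_d(V)=T^k(V)^{[d]}$. By Lemma \ref{lem:eigen}(1), this functor commutes with base change. Evaluating it on generic matrices shows that it comes from an object of $\Pol(\Z)$, homogeneous of degree $k$. Let $V=\C^n$ and $g\in GL_n(\C)$. Grouping the eigenvalues of $\sigma$ by their order and using Lemma \ref{lem:eigen}(3), we find
\[
\sum_{d\mid k}\mu(d)\tr(g\mid P_d(V))
=\sum_{\zeta^k=1}\zeta\tr(g\mid T^k(V)^{(\zeta)})
=\tr(\sigma\circ g^{\otimes k})=\tr(g^k).
\]
Therefore
\begin{equation}\label{eq:newton}
\sum_{d\mid k}\mu(d)[P_d]=Q_k([\Lambda^1],\dots,[\Lambda^k])\quad\text{in }K_0(\Pol(\Z)).
\end{equation}

Now let $F\in\cP_+(X)$ be acyclic outside $Z$, and let $P\in\Pol(\Z)$ satisfy $P(0)=0$. The complex $NP(K(F))$ is bounded \cite[4.23]{DP}. It is acyclic outside $Z$, since $K(F)$ is locally simplicially contractible there. The functors with $P(0)=0$ form a direct factor of $\Pol(\Z)$. On its Grothendieck group, the rule $[P]\mapsto[NP(K(F))]\in K_0^Z(X)$ is additive, and it is multiplicative by the Eilenberg--Zilber theorem. Applying it to \eqref{eq:newton} gives
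\[
\sum_{d\mid k}\mu(d)[NP_d(K(F))]=\GS^k([F]).
\]

Finally, apply Proposition \ref{prop:derived} to $\Phi=\tT^k(-)^{[d]}$, which equals $P_d$ on complexes concentrated in degree $0$. The resulting complex $M$ is locally homotopy equivalent to the bounded complex $\Phi(F)$. So for large $n$, the good truncation $\tau_{\leq n}M$ is a bounded complex of vector bundles, and $M\to\tau_{\leq n}M$ is a quasi-isomorphism. It follows that
\[
[\tT^k(F)^{[d]}]=[\tau_{\leq n}M]=[NP_d(K(F))]\quad\text{in }K_0^Z(X).
\]
The sum in the theorem therefore equals $\GS^k([F])$. In particular it depends only on $[F]$, and all the assertions follow.
\end{proof}

\section{Uniqueness of the cyclic Adams operations}\label{sec:unique}

In this section we prove Theorem \ref{thm:B}. Let $A$ be as in that theorem, and let $\theta$ satisfy (A1)--(A4), with degree $k$, on affine schemes over $A$. By (A3), we need only consider connected schemes.

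We use Jouanolou's device \cite{Jouanolou}: every quasi-projective $A$-scheme has a torsor under a vector bundle whose total space is affine. If the scheme is regular, pullback to the torsor is an isomorphism on all $K$-groups \cite[\S7]{Quillen}. Let $\mathrm{Gr}_{n,m}$ be the affine $A$-scheme of idempotent $m\times m$ matrices of rank $n$. It is such a torsor over the Grassmannian. Every projective module of rank $n$ is pulled back from the tautological bundle on some $\mathrm{Gr}_{n,m}$.

\begin{lem}\label{lem:absolute}
We have $\theta=\cyc^k$ on $K_0(Q)$ for every $A$-algebra $Q$.
\end{lem}

\begin{proof}
Pass from $\mathrm{Gr}_{n,m}$ to an affine torsor over the bundle of complete flags in its tautological bundle. Pullback is injective on $K_0$, and the tautological bundle becomes a sum of line bundles. So it suffices to show that the axioms force $\theta([L])=[L]^k$ for line bundles $L$.

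We have $K_0(\mathrm{Gr}_{1,m})=K_0(A)[t]/(t^m)$, where $1+t$ is the class of the tautological bundle. By (A3), there is $f\in K_0(A)[[t]]$ with $\theta([L])=f([L]-1)$ for all $L$. By (A2), applied on $\mathrm{Gr}_{1,m}\times\mathrm{Gr}_{1,m}$ for all $m$,
\[
f(s+t+st)=f(s)f(t).
\]

Let $\pi\colon\mathrm{Gr}_{1,2}\to\mathbb P^1_A$ be the projection and put $Z=\pi^{-1}(0)$. The class $-t$ is the image of $\alpha=\pi^*[\cO(-1)\to\cO]\in K_0^Z(\mathrm{Gr}_{1,2})$. Restriction to the affine open set $\pi^{-1}(\mathbb A^1)$ is an isomorphism on $K_0^Z$, since both groups equal $G_0(Z)$. It takes $\alpha$ to the class of the Koszul complex on a non-zero-divisor. So (A3) and (A4) give $\theta(\alpha)=k\alpha$, and hence $f'(0)=k$.

Write $K_0(A)=\Z\oplus\mathfrak n$, where the ideal $\mathfrak n\cong\operatorname{Pic}(A)$ is finite and has square zero. Since $f=f(0)f$ and $f\neq0$, the element $f(0)$ is a nonzero idempotent, so $f(0)=1$. The series $g=(1+t)^{-k}f$ satisfies the same functional equation as $f$, and $g'(0)=0$. Differentiating the equation at $s=0$ gives $g'=0$. Thus $g=1+h$ with $h\in\mathfrak n[[t]]$, and $h(s+t+st)=h(s)+h(t)$. For $c=|\mathfrak n|$ we obtain
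\[
h((1+t)^c-1)=c\,h(t)=0 .
\]
Substitution of $(1+t)^c-1$ is injective on $\mathbb F_p[[t]]$ for every prime $p$. Using a composition series of $\mathfrak n$, it is injective on $\mathfrak n[[t]]$ too. So $h=0$ and $f=(1+t)^k$.
\end{proof}

To treat supports we use generic complexes. Fix ranks $n_0,\dots,n_l$, and take $m$ at least as large as all of them. Let $V_m$ be the affine scheme over $\prod_i\mathrm{Gr}_{n_i,m}$ that parametrizes differentials on the tautological bundles. Let $\cF_m$ be the universal complex on $V_m$, and let $U_m\subseteq V_m$ be the open set where it is acyclic. Bordering matrices by zeros gives maps $\iota\colon V_m\to V_{m'}$ for $m'\geq m$, with $\iota^*\cF_{m'}=\cF_m$ and $\iota^{-1}(U_{m'})=U_m$.

\begin{lem}\label{lem:generic}
The image of $\iota^*\colon K_1(U_{4m})\to K_1(U_m)$ is contained in the image of $K_1(V_m)$.
\end{lem}

\begin{proof}
We may assume $U_m\neq\emptyset$. On $U_m$, the boundaries $\cB_i$ of $\cF_m$ are subbundles of rank $b_i=n_i-n_{i-1}+\cdots\pm n_0$. An acyclic differential is the same as a choice of such subbundles together with isomorphisms $(\cF_m)_i/\cB_i\cong\cB_{i-1}$. Hence $U_m$ is smooth over $A$. Choose an affine Jouanolou torsor $\pi\colon U'\to U_m$.

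On $U'$ the universal complex splits as the sum of the complexes $\cB_i\xrightarrow{=}\cB_i$, and each $\cB_i$ is a summand of $\cO^m$. This gives a map $\beta\colon U'\to B=\prod_i\mathrm{Gr}_{b_i,m}$. The analogous split complex on $B$ gives a map $\gamma\colon B\to U_{2m}$. The two maps $\iota\pi$ and $\gamma\beta$ from $U'$ to $U_{2m}$ classify isomorphic complexes.

We claim that they become $\mathbb A^1$-homotopic in $U_{4m}$. Let $e_i$ and $e_i'$ be their idempotents in degree $i$. Represent the isomorphism and its inverse by matrices $u_i=e_i'u_ie_i$ and $v_i=e_iv_ie_i'$, so that $v_iu_i=e_i$ and $u_iv_i=e_i'$. As in Whitehead's lemma, put
\[
w_i=\begin{pmatrix}u_i&e_i'-1\\1-e_i&v_i\end{pmatrix}
=\begin{pmatrix}1&u_i\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-v_i&1\end{pmatrix}
\begin{pmatrix}1&u_i\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Then $w_i(e_i\oplus0)=u_i\oplus0=(e_i'\oplus0)w_i$. So under the conjugation action of $\prod_iGL_{4m}$ on $U_{4m}$, the tuple $(w_i)$ carries the first map to the second. Each $w_i$ is a product of elementary matrices, and so is joined to the identity by a polynomial path. This proves the claim.

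Let $y\in K_1(U_{4m})$. As $U'$ is regular, the claim shows that $\pi^*\iota^*y$ lies in $\beta^*K_1(B)$. By the standard computation of the $K$-theory of Grassmannians, $K_1(B)$ is spanned by products of elements of $K_1(A)$ with polynomials in the exterior powers of the tautological bundles. Under $\beta^*$, these exterior powers become the classes $\pi^*\lambda^j[\cB_i]$. In $K_0(U_m)$, the class $[\cB_i]$ is an alternating sum of terms of $\cF_m$. So it comes from $K_0(V_m)$, and so do all the $\lambda^j[\cB_i]$. Since $\pi^*$ is injective, $\iota^*y$ comes from $K_1(V_m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $\delta=\theta-\cyc^k$ and $Z_m=V_m\setminus U_m$. Let $\Spec Q$ be connected. Any element of $K_0^Z(\Spec Q)$ is the class of $f^*\cF_m$ for suitable ranks, some $m$, and some $f\colon\Spec Q\to V_m$ with $f^{-1}(Z_m)\subseteq Z$. By (A3), it suffices to prove that $\delta([\cF_m])=0$ in $K_0^{Z_m}(V_m)$.

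The localization theorem of Thomason and Trobaugh \cite[Theorem 7.4]{TT} gives exact sequences
\[
K_1(V_m)\to K_1(U_m)\xrightarrow{\partial}K_0^{Z_m}(V_m)\to K_0(V_m),
\]
compatible with the maps $\iota$. By (A3) and Lemma \ref{lem:absolute}, the class $\delta([\cF_{4m}])$ vanishes in $K_0(V_{4m})$. So it equals $\partial y$ for some $y\in K_1(U_{4m})$. Then $\delta([\cF_m])=\partial\iota^*y$, which is zero by Lemma \ref{lem:generic}.
\end{proof}

\end{document}
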